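\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage[noadjust]{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\II}{\mathbf{I}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\oh}{\overline{h}}
\newcommand{\os}{\overline{s}}
\newcommand{\ove}{\overline{e}}
\newcommand{\ow}{\overline{w}}
\newcommand{\ox}{\overline{x}}
\newcommand{\oz}{\overline{z}}
\newcommand{\eqdef}{\triangleq}
\newcommand{\AM}{\mathsf{AM}}
\newcommand{\coAM}{\mathsf{coAM}}
\newcommand{\NP}{\mathsf{NP}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\size}{size}

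\begin{document}

\title{\textbf{Smoothing and the Complexity of the\\ Generalized Covering Radii of Linear Codes}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given a parity-check matrix of a linear code of length $n$ and $t$ syndromes, how hard is it to find roughly $R_t$ columns that span them, where $R_t$ is the $t$-th generalized covering radius? Even for $t=1$, and even if we only wish to estimate the radius, there is an exponential gap: a factor of $\log n$ is easy, while a small multiple of $\log\log n$ is hard. We prove that for every linear code over a field of fixed characteristic, and every $t$, the radius $R_t$ is within a factor $O((\log\log n)^2)$ of the least amount of memoryless noise that gives the syndrome nearly full entropy. A factor $\Omega(\log\log n)$ is necessary. We deduce that approximating $R_t$ within $O((\log\log n)^2)$ is in $\AM\cap\coAM$, and so is not $\NP$-hard unless the polynomial hierarchy collapses. We also show that finding the columns within this factor, for worst-case inputs, reduces to inverting auxiliary-input one-way functions. The main tool is a sharp mixing bound for random walks on finite vector spaces, which we derive from the polynomial Freiman--Ruzsa theorem.
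\end{abstract}

\begin{IEEEkeywords}
Linear codes, generalized covering radius, smoothing, entropy, complexity of approximation
\end{IEEEkeywords}

\section{Introduction}
\label{sec:intro}

\IEEEPARstart{A}{ server} that answers linear queries can reduce the number of symbols it reads by storing pre-computed linear combinations of its data. If these combinations are the columns of a parity-check matrix $H$ of a code $C$, then a batch of $t$ queries can be served from any set of columns that spans them. The number of columns needed in the worst case is the $t$-th generalized covering radius $R_t(C)$, introduced by Elimelech, Firer, and Schwartz~\cite{EFS}. For $t=1$ it is the usual covering radius.

The main combinatorial questions of~\cite{EFS} have now been answered. The optimal asymptotic rate was determined in~\cite{LSW}, following~\cite{ES}, and the inequality between the generalized packing and covering radii was proved in~\cite{AMNT}, following~\cite{YS}. The last question of~\cite{EFS} is algorithmic: given $H$ and the $t$ queries, how does the server find the columns? Algorithms have been given for Reed--Muller codes~\cite{EWS} and for chained codes~\cite{LR}.

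For general codes this question runs into an older one. Computing $R_1$ is $\Pi_2$-complete~\cite{McL}. Guruswami, Micciancio, and Regev~\cite{GMR} showed that $R_1$ can be approximated within a factor $\log n$ in polynomial time, but not within some factor $\Omega(\log\log n)$ unless $\NP\subseteq\mathsf{DTIME}(n^{O(\log\log\log n)})$. They also showed that approximation within a factor $2$ is in $\AM$, because a random syndrome needs at least half as many columns as the worst one with probability at least $\frac12$. For the same reason, an algorithm that finds columns gives a randomized estimate of the radius, and so inherits the hardness. To the best of our knowledge, it has been open since then whether the hardness extends to factors of order $\log n$.

We show that it stops no later than $O((\log\log n)^2)$, under the standard complexity assumption. The reason is a structural fact: every linear code can be covered almost optimally by \emph{independent} noise on its coordinates. Our results hold for every $t$, with constants depending only on the characteristic of the field.
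\begin{enumerate}
\item We define a smoothing radius $\Lambda_t(C)$, which measures the memoryless noise needed to give the syndrome nearly full entropy, and prove (Theorem~\ref{th:main})
\[ \tfrac12 R_t(C)\leq \Lambda_t(C)\leq O\big((\log\log n)^2\big)\cdot R_t(C).\]
Hamming codes show that a factor $\Omega(\log\log n)$ is needed.
\item Approximating $R_t$ within $O((\log\log n)^2)$ is in $\AM\cap\coAM$ (Theorem~\ref{th:coam}). This locates the limit of hardness up to a square.
\item For every code and every batch of queries, $O((\log\log n)^2)\cdot R_t$ spanning columns can be found in randomized polynomial time, given a procedure that inverts circuits on average (Theorem~\ref{th:search}). Thus, worst-case hardness of the problem of~\cite{EFS} at this factor would imply that auxiliary-input one-way functions exist.
\item A symmetric random walk on a finite vector space, whose step carries a $\theta$ fraction of the maximal entropy in every quotient, reaches a $1-\varepsilon$ fraction of the maximal entropy in $O(\theta^{-1}\log(2/\theta)\log(2/\varepsilon))$ steps (Theorem~\ref{th:mixing}). This is sharp in both parameters.
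\end{enumerate}

The closest precedents concern lattices, where Gaussian or uniform noise underlies $\coAM$ protocols~\cite{GG,GMR} and worst-case to average-case reductions~\cite{MR}, and where noise of optimized shape is compared with the covering radius in~\cite{DR}. Smoothing of codes is studied in~\cite{DDRT,PB}. There it is obtained from the dual distance, the weight distribution, or performance on the erasure channel, whereas our only hypothesis is a bound on the covering radius.

Our proof uses the entropic polynomial Freiman--Ruzsa theorem of Gowers, Green, Manners, and Tao~\cite{GGMT1,GGMT2}. Tracking successive conditional entropies of linear combinations comes from polar coding~\cite{Ari}, and the Freiman--Ruzsa theorem was applied to such entropies, for Reed--Muller codes, by Abbe, Sandon, Shashkov, and Viazovska~\cite{ASSV}. We use uniformly random combinations. Their symmetry yields a linear recurrence, and hence exponential decay. Other borrowed ideas are credited where they are used.

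Section~\ref{sec:prelim} fixes notation and states the results we quote. The smoothing radius is defined in Section~\ref{sec:def} and bounded from above in Section~\ref{sec:bounds}. Section~\ref{sec:alg} contains the algorithmic consequences, and Section~\ref{sec:conc} lists what remains open.

\section{Preliminaries}
\label{sec:prelim}

Throughout, $q$ is a power of a prime $p$, logarithms are natural, and all implied constants depend only on $p$. We let $C$ be an $[n,n-m]$ code over $\F_q$, with $m\geq1$, and $H$ a full-rank parity-check matrix with columns $\oh_1,\dots,\oh_n$. We assume $n\geq16$ and write
\[ Q\eqdef q^t,\qquad R\eqdef R_t(C),\qquad L\eqdef\log\log n\geq1 .\]

By definition, $R$ is the least $r$ such that any $t$ vectors of $\F_q^m$ lie in the span of some $r$ columns of $H$. Fixing a basis of $\F_Q$ over $\F_q$, we read $t$ such vectors as a single $\os\in\F_Q^m$. A set of columns spans them if and only if it contains the support of some $\ove\in\F_Q^n$ with $H\ove=\os$. Hence, as in~\cite{EFS},
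\[ R=\max_{\os\in\F_Q^m}\|\os\|,\qquad \|\os\|\eqdef\min\{\wt(\ove) : H\ove=\os\}.\]
Every $\os$ is a sum of $R$ scalar multiples of columns, so $Q^m\leq(nQ)^R$. If $Q>n$ this gives $R\leq m\leq2R$, and all our problems are trivial. If $Q\leq n$ it gives
\begin{equation}
\label{eq:ball}
m\log Q\leq 2R\log n,\qquad m\leq 3R\log n .
\end{equation}

Let $G$ be a finite vector space over $\F_p$. A subspace always means an $\F_p$-subspace, and $\pi_V:G\to G/V$ is the quotient map. We write $\HH$ for Shannon entropy and $\II$ for mutual information. For a $G$-valued random variable $X$, we denote by $X^{*s}$ the sum of $s$ independent copies of $X$. We call $X$ \emph{symmetric} if $aX$ has the law of $X$ for every $a\in\F_p^*$, which is no restriction when $p=2$. The \emph{deficiency} of $X$, and the \emph{gain} from adding an independent $Y$ to it, are
\[ \Delta(X)\eqdef\log|G|-\HH(X),\qquad g(X;Y)\eqdef\HH(X+Y)-\HH(X)=\II(Y;X+Y).\]
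The gain is non-negative, and concave in the law of $Y$. By data processing, $g(X+X';Y)\leq g(X;Y)$ for independent variables; this is the Kaimanovich--Vershik inequality~\cite{KV}. By telescoping,
\begin{equation}
\label{eq:gain}
g(X;Y+Y')\leq g(X;Y)+g(X;Y'),\qquad g(Y^{*s};Y)\leq\frac{\HH(Y^{*s})}{s}.
\end{equation}
For independent $W,Z$ and any subspace $V$ we also have
\begin{equation}
\label{eq:split}
\HH(W+Z)\geq\HH(\pi_VZ)+\HH(W)-\HH(\pi_VW).
\end{equation}
Indeed, $\HH(\pi_V(W+Z))\geq\HH(\pi_VZ)$, and $\HH(W+Z\mid\pi_V(W+Z))\geq\HH(W+Z\mid Z,\pi_VW)=\HH(W\mid\pi_VW)$.

The Ruzsa distance is $d[X;Y]\eqdef\HH(X'-Y')-\frac12\HH(X)-\frac12\HH(Y)$, where $X',Y'$ are independent copies of $X,Y$. Let $U_V$ be uniform on $V$. We quote three results. The first is the entropic polynomial Freiman--Ruzsa theorem, and the second is Tao's entropic Balog--Szemer\'edi--Gowers lemma.

\begin{theorem}[{\cite[Theorem 1.3]{GGMT2}}]
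\label{th:pfr}
There is $\kappa_0\geq1$, depending only on $p$, such that for any $G$-valued $X,Y$ some subspace $V$ satisfies $d[X;U_V]\leq\kappa_0\,d[X;Y]$.
\end{theorem}

\begin{lemma}[{\cite{Tao}, in the form of \cite[Appendix A]{GGMT1}}]
\label{lem:bsg}
Let $X,Y$ be jointly distributed in $G$, and let $Z=X+Y$. Then
\[ \sum_z\Prob[Z=z]\,d[(X\mid Z=z);(Y\mid Z=z)]\leq3\,\II(X;Y)+2\HH(Z)-\HH(X)-\HH(Y).\]
\end{lemma}

\begin{lemma}[Marton~\cite{Mar}]
\label{lem:marton}
Let $\mu$ be a law on a product of $k$ finite sets, and let $\mu'$ be a product law on it. They have a coupling whose expected Hamming distance is at most $\sqrt{kD(\mu\|\mu')/2}$, where $D$ is the Kullback--Leibler divergence.
\end{lemma}

The coupling in Lemma~\ref{lem:marton} is built one coordinate at a time. It maximally couples the law of the next coordinate under $\mu$, given the previous ones, with its law under $\mu'$.

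\section{The Smoothing Radius}
\label{sec:def}

The generalized covering radii have combinatorial, geometric, and algebraic descriptions~\cite{EFS}. We add an information-theoretic quantity, which turns out to describe them approximately. Whenever a code is under discussion, we take $G=\F_Q^m$.

\begin{definition}
\label{def:lambda}
For $\ow\in[0,1]^n$, let $E_{\ow}\in\F_Q^n$ have independent coordinates, the $i$-th of which is drawn uniformly from $\F_Q$ with probability $w_i$, and is set to $0$ otherwise. Write $|\ow|\eqdef\sum_iw_i$. The \emph{$t$-th smoothing radius} of $C$ is
\[ \Lambda_t(C)\eqdef\min_{\ow\in[0,1]^n}\Big(|\ow|+\sqrt{m\,\Delta(HE_{\ow})}\Big).\]
\end{definition}

Row operations on $H$ preserve entropy, so $\Lambda_t$ depends only on the code. The deficiency has a familiar meaning. If a uniform secret $\os$ is sent as a random word with syndrome $\os$, and an eavesdropper sees that word plus $E_{\ow}$, then $\Delta(HE_{\ow})$ is the information leaked~\cite{Wyn}. The square root converts this leakage into a number of columns, as the next proof shows.

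\begin{proposition}
\label{prop:lower}
For every $C$ and $t$ we have $R_t(C)\leq2\Lambda_t(C)$ and $\Lambda_t(C)\leq m$.
\end{proposition}
\begin{IEEEproof}
We may assume that $m$ of the columns of $H$ form the identity matrix, so that $\|\os\|\leq\wt(\os)$. Taking $w_i=1$ on these columns and $w_i=0$ elsewhere gives $\Lambda_t\leq m$.

Now let $\ow$ be arbitrary. By Lemma~\ref{lem:marton}, we can couple $HE_{\ow}$ with a uniform $U\in G$ at expected Hamming distance at most $\sqrt{m\Delta(HE_{\ow})}$. Hence $\E\|U\|\leq|\ow|+\sqrt{m\Delta(HE_{\ow})}$. For any $\os$, the vector $\os-U$ is also uniform, and so $\|\os\|\leq\E\|U\|+\E\|\os-U\|=2\,\E\|U\|$.
\end{IEEEproof}

Together with~\eqref{eq:ball}, this gives the trivial bound $\Lambda_t=O(\log n)\cdot R_t$. The ratio is not bounded by a constant.

\begin{example}
\label{ex:hamming}
Let $C$ be the binary Hamming code of length $2^m-1$, and let $t=1$, so that $R=1$. Suppose $|\ow|\leq\frac14\log_2m$. At most $2|\ow|$ coordinates have $w_i>\frac12$. Since $1-x\geq4^{-x}$ on $[0,\frac12]$, all the other coordinates of $E_{\ow}$ vanish with probability at least $4^{-|\ow|}\geq m^{-1/2}$. In that event the syndrome lies in a fixed subspace of dimension at most $2|\ow|$. Therefore
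\[ \Delta(HE_{\ow})\geq\big(m^{-1/2}(m-2|\ow|)-1\big)\log2,\]
which exceeds $1$ for large $m$. It follows that $\Lambda_1(C)\geq\frac14\log_2m=\Omega(\log\log n)$ for large $m$.
\end{example}

\section{Bounds}
\label{sec:bounds}

The aim of this section is the upper bound of Theorem~\ref{th:main}. A covering expresses a uniform syndrome as a sum of $R$ scaled columns, but these may depend on each other arbitrarily. We must replace them with independent ones.

The plan is as follows. After conditioning, a short stretch of the dependent columns, a $1/\log^9n$ fraction of them, is nearly independent. This gives an independent sum with a proportional share of the entropy in \emph{every} quotient of $G$. We then show that any such variable mixes quickly under addition. One factor of $L$ is lost in raising the share to a constant, and a second in raising it to nearly $1$. The mixing argument does not involve codes, and we give it first.

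\subsection{Sums of Independent Variables}

In this subsection $G$ is any finite vector space over $\F_p$.

\begin{definition}
Let $0<\theta\leq1$ and $\beta\geq0$. A $G$-valued variable $Z$ is \emph{$(\theta,\beta)$-rich} if
\[ \HH(\pi_VZ)\geq\theta\,(\log|G/V|-\beta)\quad\text{for every subspace }V.\]
A $G$-valued variable $X$ is \emph{thin} if
\[ \HH(\pi_VX)\geq\HH(X)-\tfrac12\log|V|\quad\text{for every subspace }V.\]
\end{definition}

Both properties are tested on subspaces. The following lemma extends them to a wider class of variables. Its use of Lemma~\ref{lem:bsg} follows the ``endgame'' of~\cite{GGMT1}. We fix the constants
\[ \kappa\eqdef9\kappa_0+1,\qquad\sigma\eqdef\frac1{16\kappa},\qquad c\eqdef\frac{\sigma}{16}.\]

\begin{lemma}
\label{lem:local}
Let $W,W'$ be $G$-valued, and let $\omega$ be a further finitely-valued random variable. Suppose that
\[ \HH(W\mid\omega)=\HH(W'\mid\omega)=\HH(W'-W\mid\omega),\]
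and let $\delta\eqdef\II(W;W'\mid\omega)$. Let $Z$ and $X$ be independent of $(W,W',\omega)$.
\begin{enumerate}
\item If $Z$ is $(\frac14,\beta)$-rich, then
\[ \HH(W+Z\mid W',\omega)-\HH(W\mid W',\omega)\geq\tfrac14\big(\log|G|-\HH(W\mid W',\omega)-\beta\big)-\kappa\delta.\]
\item If $X$ is thin, then $\HH(W+X\mid\omega)-\HH(X)\geq\frac12\HH(W\mid\omega)-\kappa\delta$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
The pairs $(W,W')$ and $(W,W'-W)$ determine each other, so the hypothesis gives $\II(W;W'-W\mid\omega)=\delta$. Apply Lemma~\ref{lem:bsg} to $W$ and $W'-W$, conditioned on each value of $\omega$. The average of its right-hand side is $3\delta$.

For a value $y$ of $(W',\omega)$, let $W_y$ have the corresponding conditional law of $W$. By Theorem~\ref{th:pfr} there are subspaces $V_y$ such that $d_y\eqdef d[W_y;U_{V_y}]$ satisfies $\E\,d_y\leq3\kappa_0\delta$. Writing $\pi=\pi_{V_y}$, we have $\HH(W_y-U_{V_y})=\HH(\pi W_y)+\log|V_y|$, and thus
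\[ 2d_y=2\HH(\pi W_y)+\log|V_y|-\HH(W_y).\]
Since $\HH(W_y)\leq\HH(\pi W_y)+\log|V_y|$, this implies
\[ \HH(\pi W_y)\leq2d_y,\qquad\log|V_y|\leq\HH(W_y)+2d_y.\]
Substituting these in~\eqref{eq:split}, and using richness and thinness respectively, we get
\begin{align*}
\HH(W_y+Z)-\HH(W_y)&\geq\tfrac14\big(\log|G|-\HH(W_y)-\beta\big)-3d_y,\\
\HH(W_y+X)-\HH(X)&\geq\tfrac12\HH(W_y)-3d_y.
\end{align*}
Averaging the first inequality over $y$ proves the first claim. For the second, we average and use $\HH(W+X\mid\omega)\geq\HH(W+X\mid W',\omega)$ and $\HH(W\mid W',\omega)=\HH(W\mid\omega)-\delta$.
\end{IEEEproof}

In both applications of Lemma~\ref{lem:local}, the main term will be the first difference of a sequence, and $\delta$ will be its second difference. Under a slowly decaying weight, the first difference dominates.

\begin{lemma}
\label{lem:rec}
Let $(\psi_K)_{K\geq0}$ and $(\psi'_K)_{K\geq0}$ satisfy $0\leq\psi'_K\leq\psi_K\leq K\log|G|$. Set $u_K\eqdef\psi_K-\psi_{K-1}$ for $K\geq1$, and
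\begin{equation}
\label{eq:Psi}
\Psi\eqdef\sigma^2\sum_{K\geq1}(1-\sigma)^{K-1}\psi_K,
\end{equation}
and define $\Psi'$ likewise. Suppose that $\beta\geq0$ and that for all $K\geq2$,
\begin{equation}
\label{eq:rec}
\psi_K-\psi'_K\geq\tfrac18(u_K-\beta)-\kappa(u_K-u_{K-1}).
\end{equation}
Then $\Psi'-2\beta\leq(1-c)(\Psi-2\beta)$. Moreover, $\sigma^2\psi_1\leq\Psi\leq\log|G|$.
\end{lemma}
\begin{IEEEproof}
With $u_0\eqdef0$, inequality~\eqref{eq:rec} also holds for $K=1$, since its right-hand side is then non-positive. Under the weights in~\eqref{eq:Psi}, the sequences $u_K$, $u_K-u_{K-1}$, $1$, and $K$ sum to $\sigma\Psi$, $\sigma^2\Psi$, $\sigma$, and $1$, respectively. Hence
\[ \Psi-\Psi'\geq\frac\sigma8(\Psi-\beta)-\kappa\sigma^2\Psi=c\,(\Psi-2\beta).\]
The last claim follows from $0\leq\psi_K\leq K\log|G|$.
\end{IEEEproof}

Let $\mathcal Z=(Z_1,\dots,Z_N)$ be a list of independent $G$-valued variables. Rather than follow their sum alone, we follow many random linear combinations at once. Let $\ba=(a_{il})$ be an independent uniform matrix in $\F_p^{K\times N}$, and define
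\begin{equation}
\label{eq:psi}
S_i\eqdef\sum_{l=1}^Na_{il}Z_l,\qquad\psi_K(\mathcal Z)\eqdef K\log|G|-\HH(S_1,\dots,S_K\mid\ba).
\end{equation}
Let $\Psi(\mathcal Z)$ be given by~\eqref{eq:Psi}. If the $Z_l$ are symmetric, then for each value of $\ba$ the variable $S_1$ has the law of a sub-sum of $Z_1+\dots+Z_N$. A sub-sum has at most the entropy of the whole sum, so
\begin{equation}
\label{eq:deftopsi}
\Delta(Z_1+\dots+Z_N)\leq\psi_1(\mathcal Z)\leq\sigma^{-2}\Psi(\mathcal Z).
\end{equation}

\begin{lemma}
\label{lem:contract}
For any list $\mathcal Z$, and any $(\frac14,\beta)$-rich $Z$ independent of it,
\[ \Psi(\mathcal Z,Z)-2\beta\leq(1-c)\big(\Psi(\mathcal Z)-2\beta\big).\]
\end{lemma}
\begin{IEEEproof}
Let $\psi_K=\psi_K(\mathcal Z)$ and $\psi'_K=\psi_K(\mathcal Z,Z)$. By the chain rule,
\[ u_K=\log|G|-\HH(S_K\mid S_1,\dots,S_{K-1},\ba).\]
Appending $Z$ adds a uniform column to $\ba$. If this column is zero, the entropy in~\eqref{eq:psi} does not change. If it is a given non-zero vector, an invertible row transformation turns it into the last unit vector. This transformation preserves both the entropy and the law of $\ba$. Therefore,
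\begin{equation}
\label{eq:dualstep}
\psi_K-\psi'_K=(1-p^{-K})\big[\HH(S_K+Z\mid S_1,\dots,S_{K-1},\ba)-\HH(S_K\mid S_1,\dots,S_{K-1},\ba)\big].
\end{equation}
The bracket is non-negative, and $1-p^{-K}\geq\frac12$.

For $K\geq2$, take $W=S_K$, $W'=S_{K-1}$, and $\omega=(S_1,\dots,S_{K-2},\ba)$. Each of $W$, $W'$, and $W'-W$ has a coefficient row that is uniform and independent of the first $K-2$ rows. Hence all three have conditional entropy $\log|G|-u_{K-1}$ given $\omega$, and $\delta=u_K-u_{K-1}\geq0$. By the first part of Lemma~\ref{lem:local}, the bracket in~\eqref{eq:dualstep} is at least $\frac14(u_K-\beta)-\kappa\delta$. This gives~\eqref{eq:rec}, and Lemma~\ref{lem:rec} applies.
\end{IEEEproof}

The same recurrence shows that a few observations through thin noise almost determine the input.

\begin{lemma}
\label{lem:decode}
If $X$ is thin and $Y$ is symmetric, then for every integer $j\geq1$,
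\[ \HH(Y)\leq j\cdot g(X;Y)+\sigma^{-2}(1-c)^j\log|G|.\]
\end{lemma}
\begin{IEEEproof}
Let $M_1,\dots,M_K$ be uniform on $G$, let $X_1,\dots,X_j$ be copies of $X$, and let $\ba$ be uniform in $\F_p^{K\times j}$, all independent. Define
\[ O_l\eqdef\sum_{i=1}^Ka_{il}M_i+X_l,\qquad\omega\eqdef(O_1,\dots,O_j,\ba),\qquad\psi_K\eqdef\HH(M_1,\dots,M_K\mid\omega).\]
Let $\psi'_K$ be the same quantity with $j+1$ observations. Revealing $M_K$ reduces the experiment to the one with $K-1$ messages. Thus, for $K\geq2$,
\[ \HH(M_K\mid\omega)=u_K,\qquad\HH(M_{K-1}\mid M_K,\omega)=u_{K-1}.\]
The experiment is invariant in law under invertible $\F_p$-linear changes of the messages. Hence every non-zero linear combination of them has conditional entropy $u_K$ given $\omega$. So $W=M_K$ and $W'=M_{K-1}$ satisfy the hypothesis of Lemma~\ref{lem:local}, with $\delta=u_K-u_{K-1}\geq0$. By the same invariance, the information in one more observation is
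\[ \psi_K-\psi'_K=(1-p^{-K})\big[\HH(M_K+X\mid\omega)-\HH(X)\big].\]
The bracket is non-negative, and is at least $\frac12u_K-\kappa\delta$ by the second part of Lemma~\ref{lem:local}. Thus~\eqref{eq:rec} holds with $\beta=0$. Applying Lemma~\ref{lem:rec} once per observation, we find that after $j$ observations,
\[ \psi_1\leq\sigma^{-2}(1-c)^j\log|G|.\]

Now take $K=1$, let $Y$ be independent of all the above, and let $O'\eqdef(a_{1l}Y+X_l)_{l\leq j}$. Since $Y+M_1$ is uniform and independent of the noise and of $\ba$,
\[ \HH(Y\mid O',\ba)=\HH\big(Y+M_1\,\big|\,(a_{1l}(Y+M_1)+X_l)_{l\leq j},\,M_1,\,\ba\big)\leq\psi_1.\]
By subadditivity and the symmetry of $Y$, we also have $\II(Y;O'\mid\ba)=\HH(O'\mid\ba)-j\HH(X)\leq j\cdot g(X;Y)$. Adding the two bounds proves the claim.
\end{IEEEproof}

\begin{proposition}
\label{prop:amplify}
If $Z$ is symmetric and $(\theta,\beta)$-rich, then $Z^{*s}$ is $(\frac14,4\beta)$-rich for some $s=O(\theta^{-1}\log(2/\theta))$.
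\end{proposition}
\begin{IEEEproof}
Choose $j=O(\log(2/\theta))$ with $\sigma^{-2}(1-c)^j\leq\theta/16$, and let $s=\lceil2j/\theta\rceil$ and $X=Z^{*s}$. Suppose the claim fails in some quotient. Richness and symmetry pass to quotients, so we may take this quotient to be $G$. With $D=\log|G|$, we then have $\HH(X)<D/4$ and $\beta<D/4$.

Choose a subspace $V$ that minimizes $\HH(\pi_VX)+\frac12\log|V|$. Comparison with the subspaces containing $V$ shows that $\pi_VX$ is thin in $G/V$. Comparison with the zero subspace gives $\log|V|\leq2\HH(X)<D/2$. By richness, $\HH(\pi_VZ)\geq\theta D/4$. However, Lemma~\ref{lem:decode} in $G/V$, together with~\eqref{eq:gain}, gives
\[ \HH(\pi_VZ)\leq\frac js\,\HH(\pi_VX)+\frac{\theta D}{16}\leq\frac{\theta D}8+\frac{\theta D}{16}.\]
As $D>0$, this is a contradiction.
\end{IEEEproof}

\begin{theorem}
\label{th:mixing}
Let $Z$ be symmetric and $(\theta,\beta)$-rich, and let $0<\varepsilon\leq1$. Then
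\[ \Delta(Z^{*s})\leq\varepsilon\log|G|+O(\beta)\qquad\text{for some}\qquad s=O\Big(\frac1\theta\,\log\frac2\theta\,\log\frac2\varepsilon\Big).\]
\end{theorem}
\begin{IEEEproof}
Let $\mathcal Z$ consist of $N$ independent copies of the $(\frac14,4\beta)$-rich variable given by Proposition~\ref{prop:amplify}. By Lemma~\ref{lem:contract}, $\Psi(\mathcal Z)\leq8\beta+(1-c)^N\log|G|$. Take $N=O(\log(2/\varepsilon))$ and use~\eqref{eq:deftopsi}.
\end{IEEEproof}

\begin{remark}
The bound is sharp. Let $Z\in\F_2^k$ have independent coordinates, each equal to $1$ with a small probability $x$. In any quotient, some of the unit vectors form a basis. Conditioning on the other coordinates shows that $Z$ is $(\theta,0)$-rich, where $\theta$ is the binary entropy of $x$ in bits. By Pinsker's inequality, $\Delta(Z^{*s})\geq\frac k2(1-2x)^{2s}$. For small $\varepsilon$ we therefore need $s=\Omega(x^{-1}\log(1/\varepsilon))$, and $x^{-1}=\Theta(\theta^{-1}\log(1/\theta))$.
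\end{remark}

\subsection{From a Covering to Memoryless Noise}

We now remove the dependence among the columns. That conditioning makes exchangeable variables nearly independent is the idea behind pinning, or correlation rounding~\cite{Mon,RT}. We combine it with a maximum-entropy choice of the joint law, which ensures that the conditioning loses no information about the sum.

\begin{lemma}
\label{lem:decouple}
Let $A$ be a subset of a finite vector space $G$ over $\F_p$, with $|A|\leq n^2$. Let $Y_1,\dots,Y_R$ be $A$-valued and arbitrarily dependent, let $T$ be their sum, and let $Y$ have the average of their laws. Set $b\eqdef\lceil R/\log^9n\rceil$. Then for every $G$-valued $X$,
\[ \HH(T)\leq\frac{2R}b\,\HH(X)+R\cdot g(X;Y)+\frac{5R}{\log n}.\]
\end{lemma}
\begin{IEEEproof}
The laws on $A^R$ with the given law of the sum and the given average marginal form a compact convex set. We may replace the law of $(Y_1,\dots,Y_R)$ by the unique member of this set with maximal entropy. By uniqueness, it is invariant under permutations of the indices.

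Divide $\{1,\dots,R\}$ into $\lceil R/b\rceil\leq2R/b$ intervals of length at most $b$. For such an interval $J$, let $Y_J=(Y_j)_{j\in J}$, let $T_J$ be the sum of these variables, and let $Y_{<J}$ be the tuple of those that precede them.

Given $T_J$, the tuple $Y_J$ is independent of the variables outside $J$. Otherwise, resampling $Y_J$ from its conditional law given $T_J$ would increase the entropy, while preserving the total sum and all the marginals. In particular, $\II(T;Y_J\mid T_J,Y_{<J})=0$. By the chain rule,
\begin{equation}
\label{eq:blocks}
\HH(T)=\sum_J\II(T;Y_J\mid Y_{<J})=\sum_J\II(T;T_J\mid Y_{<J})\leq\sum_J\HH(T_J\mid Y_{<J}).
\end{equation}

By permutation invariance, $\eta_j\eqdef\HH(Y_j\mid Y_1,\dots,Y_{j-1})$ is non-increasing in $j$. Also, given $Y_{<J}$, all the $Y_j$ with $j\in J$ have the same law $\mu_J$. Let $D_J$ be the expected divergence of the conditional law of $Y_J$ from the product of $|J|$ copies of $\mu_J$. Then
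\[ D_J=\sum_{j\in J}(\eta_{\min J}-\eta_j)\leq(b-1)(\eta_{\min J}-\eta_{\max J}),\qquad\text{so}\qquad\sum_JD_J\leq(b-1)\log|A|\leq\frac{2R}{\log^8n}.\]
Using Lemma~\ref{lem:marton} for each value of $Y_{<J}$, couple $Y_J$ with variables $(Y'_j)_{j\in J}$ that are conditionally independent with law $\mu_J$. Let $\tau_j\eqdef\Prob[Y_j\neq Y'_j]$. By the Jensen and Cauchy--Schwarz inequalities,
\[ \sum_j\tau_j\leq\sum_J\sqrt{|J|D_J/2}\leq\frac R{\log^4n},\qquad\text{and hence}\qquad\sum_j\sqrt{\tau_j}\leq\frac R{\log^2n}.\]
The difference $Y_j-Y'_j$ takes at most $n^4$ values, and an event of probability $\tau$ has entropy at most $2\sqrt\tau$. Thus
\begin{equation}
\label{eq:error}
\sum_j\HH(Y_j-Y'_j)\leq\sum_j\big(2\sqrt{\tau_j}+4\tau_j\log n\big)\leq\frac{5R}{\log n}.
\end{equation}

Finally, let $T'_J\eqdef\sum_{j\in J}Y'_j$, and take $X$ independent of everything else. The average of $\mu_J$ is the law of $Y$. By~\eqref{eq:gain} and the concavity of the gain,
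\[ \HH(T'_J\mid Y_{<J})\leq\HH(X+T'_J\mid Y_{<J})\leq\HH(X)+|J|\cdot g(X;Y).\]
Since $\HH(T_J\mid Y_{<J})\leq\HH(T'_J\mid Y_{<J})+\sum_{j\in J}\HH(Y_j-Y'_j)$, the claim follows from~\eqref{eq:blocks} and~\eqref{eq:error}.
\end{IEEEproof}

We return to the code, and build the noise from small pieces. An \emph{atom of type $i$} is the random vector $\alpha\oh_i$, where $\alpha$ is drawn uniformly from $\F_Q$ with probability $1/n$, and is $0$ otherwise. A \emph{packet} is a sum of independent atoms of specified types, and its \emph{size} is the number of atoms. Packets are symmetric. A packet $P$ with $k_i$ atoms of type $i$ has the law of $HE_{\ow}$, where $w_i=1-(1-1/n)^{k_i}\leq k_i/n$. Hence
\begin{equation}
\label{eq:cost}
\Lambda_t(C)\leq\cost(P)\eqdef\frac{\size(P)}n+\sqrt{m\,\Delta(P)}.
\end{equation}

\begin{proposition}
\label{prop:packet}
If $Q\leq n$, then there is a $(\frac14,20R/\log n)$-rich packet of size at most $\kappa_1nRL$, where $\kappa_1$ depends only on $p$.
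\end{proposition}
\begin{IEEEproof}
Draw $\os\in G$ uniformly, and pick $\ove$ of weight at most $R$ with $H\ove=\os$. Let $\alpha$ be independent and uniform in $\F_Q^*$. Let $Y_1,\dots,Y_R$ be the terms $\alpha e_i\oh_i$ with $e_i\neq0$, padded with zeros. They lie in a set of size at most $nQ\leq n^2$, and their sum $T=\alpha\os$ is uniform. A variable $Y$ with the average of their laws is obtained as follows: with probability $\lambda_i\eqdef\Prob[e_i\neq0]/R$ take $\alpha\oh_i$, and with the remaining probability take $0$.

Let $P_0$ be the packet with $\lceil n\lambda_i\rceil$ atoms of type $i$. Its size is at most $2n$. Call an atom active if its coefficient was drawn uniformly. Since $(1-1/n)^{2n}\geq\frac1{16}$, no atom is active with probability at least $\frac1{16}$, and any given atom is the only active one with probability at least $\frac1{16n}$. An active atom has a non-zero coefficient with probability at least $\frac12$. Hence the law of $P_0$ is a mixture in which the law of $Y$ has weight $\frac1{32}$.

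Let $b$ be as in Lemma~\ref{lem:decouple}, let $Z=P_0^{*b}$, and let $\pi=\pi_V$ for any subspace $V$. The gain is concave and non-negative, so by~\eqref{eq:gain},
\[ g(\pi Z;\pi Y)\leq32\,g(\pi Z;\pi P_0)\leq\frac{32}b\,\HH(\pi Z).\]
Applying Lemma~\ref{lem:decouple} in $G/V$, with $X=\pi Z$, we obtain
\[ \log|G/V|=\HH(\pi T)\leq\frac{34R}b\,\HH(\pi Z)+\frac{5R}{\log n}.\]
Thus $Z$ is $(\theta,5R/\log n)$-rich, with $\theta=b/(34R)\geq1/(34\log^9n)$. By Proposition~\ref{prop:amplify}, $Z^{*s}$ has the required richness for some $s=O(RL/b)$. Its size is at most $2nbs=O(nRL)$.
\end{IEEEproof}

\begin{theorem}
\label{th:main}
For every linear code $C$ of length $n\geq16$ over $\F_q$, and every $t\geq1$,
\[ \tfrac12R_t(C)\leq\Lambda_t(C)\leq O\big((\log\log n)^2\big)\cdot R_t(C),\]
where the implied constant depends only on the characteristic of $\F_q$.
\end{theorem}
\begin{IEEEproof}
Proposition~\ref{prop:lower} gives the lower bound. It also gives $\Lambda_t\leq m\leq2R$ when $Q>n$. Assume $Q\leq n$, and set $\beta=20R/\log n$. Let $\mathcal Z$ consist of $N$ independent copies of the packet of Proposition~\ref{prop:packet}, and let $P$ be their sum. By Lemma~\ref{lem:contract} and~\eqref{eq:ball},
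\[ \Psi(\mathcal Z)\leq2\beta+(1-c)^N\cdot2R\log n,\]
which is at most $3\beta$ for some $N=O(L)$. By~\eqref{eq:deftopsi}, $\Delta(P)=O(R/\log n)$, and so $\sqrt{m\Delta(P)}=O(R)$ by~\eqref{eq:ball}. Since $\size(P)=O(nRL^2)$, the claim follows from~\eqref{eq:cost}.
\end{IEEEproof}

\section{Algorithms}
\label{sec:alg}

In this section $q$ is fixed, while $H$ and $t$ are part of the input. Random variables are described by Boolean circuits that sample them from uniform bits. The variables we use can be sampled with exponentially small error in total variation. This changes the entropies and expectations below by exponentially small amounts, which we ignore.

\subsection{Finding the Noise}

The packet of Proposition~\ref{prop:packet} is defined through an optimal covering, which an algorithm does not have. However, the potential $\Psi$ can be minimized greedily, in the manner of submodular optimization~\cite{NWF}. An \emph{entropy oracle} receives a circuit and a precision $\eta$, with $1/\eta$ polynomially bounded, and returns an arbitrary number within $\eta$ of the entropy of the output of the circuit.

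\begin{proposition}
\label{prop:greedy}
Let $Q\leq n$. With an entropy oracle, one can compute in deterministic polynomial time a packet $P$ and a number $\widehat\Lambda$ such that
\[ \tfrac12R\leq\cost(P)\leq\widehat\Lambda=O(L^2)\cdot R.\]
\end{proposition}
\begin{IEEEproof}
For a list of packets of polynomial total size, the oracle evaluates $\Psi$ to any inverse-polynomial precision. Indeed, the series~\eqref{eq:Psi} may be truncated after $O(\log n)$ terms, and $\HH(S_1,\dots,S_K\mid\ba)=\HH(S_1,\dots,S_K,\ba)-\HH(\ba)$.

For each guess $r\in\{1,\dots,m\}$ of the radius, set
\[ \nu\eqdef\lceil\kappa_1nrL\rceil,\qquad\beta\eqdef\frac{20r}{\log n},\qquad\eta\eqdef\frac{c\beta}{4\nu}.\]
Starting with the empty list $\mathcal Z$, perform $N$ phases, where $N=O(L)$ satisfies $(1-c/2)^N\leq\log^{-2}n$. In a phase, write $F(Z)\eqdef\Psi(\mathcal Z,Z)$ and start with the empty packet $Z=0$. Then, $\nu$ times, estimate $F(Z+\xi)$ within $\eta$ for an atom $\xi$ of each type, and add to $Z$ an atom with the smallest estimate. At the end of the phase, append $Z$ to $\mathcal Z$. Let $P_r$ be the sum of the final list.

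We analyze the guess $r=R$. Let $Z^\star$ be an independent copy of the packet of Proposition~\ref{prop:packet}, which has at most $\nu$ atoms. For fixed coefficients, adding an atom to $Z$ adds an independent vector to $(S_1,\dots,S_K)\in G^K$. Hence $F$ does not increase when atoms are added, and by~\eqref{eq:gain},
\[ F(Z)-F(Z^\star)\leq F(Z)-F(Z+Z^\star)\leq\sum_{\xi\text{ atom of }Z^\star}\big(F(Z)-F(Z+\xi)\big).\]
So a greedy step replaces the gap $\Gamma=F(Z)-F(Z^\star)$ by at most $(1-1/\nu)\Gamma+2\eta$. The initial gap is non-negative, and $F(0)=\Psi(\mathcal Z)$. At the end of the phase, therefore,
\[ F(Z)\leq\tfrac12\Psi(\mathcal Z)+\tfrac12F(Z^\star)+\tfrac12c\beta.\]
Bounding $F(Z^\star)$ by Lemma~\ref{lem:contract}, we get $F(Z)-3\beta\leq(1-c/2)(\Psi(\mathcal Z)-3\beta)$. By~\eqref{eq:ball}, the final list has $\Psi\leq4\beta$. As in the proof of Theorem~\ref{th:main}, this gives $\cost(P_R)=O(L^2R)$.

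Finally, for every $r$ compute a number between $\cost(P_r)$ and $\cost(P_r)+1$. Return the smallest of these numbers as $\widehat\Lambda$, together with its packet. The lower bound on the cost follows from~\eqref{eq:cost} and Proposition~\ref{prop:lower}.
\end{IEEEproof}

\subsection{Estimating the Radius}

For $\gamma=\gamma(n)$, let $\mathrm{GapCR}_\gamma$ be the following promise problem: given $(H,t,r)$, distinguish $R_t(C)\leq r$ from $R_t(C)>\gamma r$. Recall that $\AM$ consists of the problems with constant-round interactive proofs, and $\coAM$ of their complements.

We use the problem Entropy Difference, which asks which of two circuits has the larger output entropy, under the promise that the entropies differ by at least one bit. It has statistical zero-knowledge proofs~\cite{GV}, and hence lies in $\AM\cap\coAM$~\cite{For,AH}. Moreover, everything decidable in randomized polynomial time with an oracle for such a promise problem lies in $\AM\cap\coAM$~\cite{MX}.

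\begin{theorem}
\label{th:coam}
For some $\gamma=O((\log\log n)^2)$, the problem $\mathrm{GapCR}_\gamma$ is in $\AM\cap\coAM$. It is not $\NP$-hard, even under randomized Turing reductions, unless the polynomial hierarchy collapses.
\end{theorem}
\begin{IEEEproof}
Let $\widehat R=m$ if $Q>n$, and $\widehat R=2\widehat\Lambda$ otherwise. By Proposition~\ref{prop:greedy}, $R\leq\widehat R\leq\gamma R$ for some $\gamma=O(L^2)$, whichever valid answers the oracle gives. Testing whether $\widehat R\leq\gamma r$ therefore decides the problem.

An entropy oracle can be simulated with an oracle for Entropy Difference. We take $O(1/\eta)$ independent copies of the variable, and compare them with uniform strings of all lengths. Hence $\mathrm{GapCR}_\gamma$, and every problem that reduces to it by a randomized Turing reduction, lies in $\AM\cap\coAM$. If this includes all of $\NP$, then $\mathsf{coNP}\subseteq\AM$, and the hierarchy collapses~\cite{BHZ}.
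\end{IEEEproof}

\subsection{Finding the Columns}

An \emph{inverter} is a randomized procedure that receives a circuit $f$, a string $y$, and an inverse-polynomial $\delta>0$, and returns a string $x'$. We require that if $y=f(x)$ for a uniform $x$, then $(x',y)$ is within total variation distance $\delta$ of $(x,y)$. Thus it needs to succeed only on average over $y$. By the reduction of Impagliazzo and Luby~\cite{IL}, a polynomial-time inverter exists unless there are auxiliary-input one-way functions in the sense of~\cite{OW}.

The algorithm below runs the coupling of Lemma~\ref{lem:marton} with estimated probabilities. Coordinate-by-coordinate procedures of this kind appear in the study of computational concentration of measure~\cite{EMM}.

\begin{theorem}
\label{th:search}
There is a randomized polynomial-time algorithm, with access to an inverter, that has the following property. For every $H$, every $t$, and every $\os_1,\dots,\os_t\in\F_q^m$, it returns a set of columns of $H$ that spans $\os_1,\dots,\os_t$. With probability at least $1-2^{-n}$, the set has size $O((\log\log n)^2)\cdot R_t(C)$.
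\end{theorem}
\begin{IEEEproof}
By row operations and a permutation of the columns, we may assume that $H$ begins with the identity matrix. If $Q>n$, return these $m\leq2R$ columns. Assume $Q\leq n$.

\emph{Conditional laws.} Let a circuit sample $(X_1,\dots,X_k)$, with symbols in an alphabet of size at most $n$. Given a prefix $(x_1,\dots,x_{i-1})$, apply the inverter to the circuit that outputs the first $i-1$ symbols, and evaluate $X_i$ on the result. Repeat this $j$ times, and let $\widehat\mu_i$ be the empirical law. If the prefix has its true law, then the expected total variation distance between $\widehat\mu_i$ and the true conditional law $\mu_i$ is at most
\[ \delta'\eqdef\delta+\sqrt{n/j},\]
which we can make any inverse polynomial. The entropy of the tuple is $\sum_i\E\,\HH(\mu_i)$. By the continuity of entropy, averaging $\HH(\widehat\mu_i)$ over sampled prefixes implements an entropy oracle, with exponentially small failure probability. We thus obtain the packet $P$ of Proposition~\ref{prop:greedy}. Write $P=HE_{\ow}$.

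\emph{A uniform syndrome.} Let $\oz\in\F_Q^m$ be uniform. Apply the above to the $m$ coordinates of $P$, with $\delta'\leq1/(10n^2)$. For $i=1,\dots,m$, compute $\widehat\mu_i$ from $x_1,\dots,x_{i-1}$. Then draw $x_i$, given $z_i$, from a maximal coupling of $\widehat\mu_i$ with the uniform law.

Since $z_i$ is uniform and independent of the past, $x_i$ has conditional law $\widehat\mu_i$. By induction on $i$, the law of $(x_1,\dots,x_i)$ is within $i\delta'$ of that of the first $i$ coordinates of $P$. The probability that $x_i\neq z_i$ therefore exceeds its value in the coupling of Lemma~\ref{lem:marton} by at most $m\delta'$. Hence
\[ \E\wt(\oz-\ox)\leq\sqrt{m\Delta(P)}+m^2\delta'.\]
Now invert the circuit sampling $HE_{\ow}$ at $\ox$, and read off a noise vector $\ove$. The pair $(\ove,\ox)$ is within $(m+1)\delta'$ of $(E_{\ow},HE_{\ow})$. If $H\ove=\ox$, output $\ove+(\oz-\ox,0,\dots,0)$, and otherwise output $(\oz,0,\dots,0)$. In both cases the output has syndrome $\oz$. Its expected weight is at most
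\[ |\ow|+n(m+1)\delta'+\sqrt{m\Delta(P)}+m^2\delta'\leq\cost(P)+1.\]

\emph{An arbitrary syndrome.} Let $\os\in\F_Q^m$ represent $\os_1,\dots,\os_t$. Draw a uniform $\oz$, apply the previous step to both $\oz$ and $\os-\oz$, and add the results. The sum has syndrome $\os$, so the columns in its support span $\os_1,\dots,\os_t$. Its expected weight is at most $2\cost(P)+2=O(L^2R)$. By Markov's inequality, one run of the whole algorithm succeeds with probability at least $\frac12$. We return the smallest set found in $n$ independent runs.
\end{IEEEproof}

\begin{remark}
We do not expect that the inverter can be removed. A random binary $m\times m^2$ matrix has $R_1=O(m/\log m)$ with high probability. An unconditional algorithm would then solve random linear systems with $o(m)$ non-zero unknowns. Problems of this kind are assumed to be hard in the design of code-based hash functions~\cite{AHIKV}.
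\end{remark}

\section{Conclusion}
\label{sec:conc}

We showed that the generalized covering radii of every linear code are determined, up to a factor $O((\log\log n)^2)$, by the response of the code to memoryless noise. In the database setting, the server can assign a probability to each stored symbol once, in advance. Any batch of $t$ queries can then be served within this factor of the optimal access complexity, by solving only average-case sampling problems for that noise. The same factor bounds from above the range in which approximating the radii can be $\NP$-hard, unless the polynomial hierarchy collapses.

We have not closed the gap between $(\log\log n)^2$ and the $\log\log n$ of Example~\ref{ex:hamming} and of~\cite{GMR}. Since Theorem~\ref{th:mixing} is sharp, the natural place to gain is Lemma~\ref{lem:decouple}. In its notation, is it always true that $\HH(T)=O(\HH(Y^{*R}))$? If so, then $P_0^{*R}$ would be rich with a constant $\theta$, and Theorems~\ref{th:main}, \ref{th:coam}, and~\ref{th:search} would all hold with the factor $O(\log\log n)$.

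Two further questions remain. Our constants grow with the characteristic, through Theorem~\ref{th:pfr}, and we do not know the true dependence on it. We also do not know whether the radius alone, without the columns, can be approximated within $\log^{1-\varepsilon}n$ in polynomial time with no oracle.

\end{document}
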